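\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}
\DeclareMathOperator{\LCP}{LCP}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\occ}{occ}
\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\widetilde{\Oh}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\CPC}{\textsc{CPC}}
\newcommand{\CPM}{\textsc{CPM}}

\title{Contextual Pattern Counting by a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

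\begin{document}
\maketitle

\begin{abstract}
The \emph{Contextual Pattern Counting} (\CPC) problem is to index a text $T$ of length $n$ so that, for a pattern $P$ of length $m$ and integers $l,r\ge 0$, we can count the distinct substrings $LPR$ of $T$ with $|L|=l$ and $|R|=r$. Li, Gibney, Thankachan, Pissis, and Loukides proved that $\Oh(n(\log n)^3/(\log\log n)^2)$ space and $\Oh(m+(\log n/\log\log n)^3)$ query time suffice, with $\Ohtilde(n)$ construction time. We give a short proof of their theorem, with the smaller bounds $\Oh(n\log^2 n)$ and $\Oh(m+\log^2 n)$. A telescoping sum over the LCP array writes every answer as the difference of two three-dimensional range counts. The proof needs no suffix tree, prefix trees, or heavy paths, and all queries are answered by the same formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

A pattern may occur in a text many times but in only a few different surroundings. The surroundings of a pattern $P$ in a text $T$ are recorded by its \emph{context}
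\[
\cC_T(P,l,r)=\{(L,R) : |L|=l,\ |R|=r,\ LPR \text{ occurs in } T\}.
\]
Navarro~\cite{Nav20} studied how to report this set. Motivated by applications in bioinformatics, text mining, and log analysis, Li et al.~\cite{LGTPL25} asked for its size.

\begin{problem}[Contextual Pattern Counting (\CPC)]
Preprocess a text $T$ of length $n$ so that $|\cC_T(P,l,r)|$ can be computed for any pattern $P$ of length $m$ and any integers $l,r\ge 0$ given at query time.
\end{problem}

\begin{example}\label{ex:intro}
In the text $T=\mathtt{CTAAGAAGAATGAAC}$, taken from~\cite{LGTPL25}, the pattern $\mathtt{A}$ occurs eight times. It is preceded only by $\mathtt{T}$, $\mathtt{A}$, and $\mathtt{G}$, so the query $(\mathtt{A},1,0)$ has answer $3$.
\end{example}

\subparagraph{Challenges.} Which occurrences of $P$ are duplicates of one another depends on both $l$ and $r$, and neither is known in advance. The main theorem of Li et al.~\cite[Theorem~3]{LGTPL25} is that \CPC{} nevertheless has an index of size $\Oh(n(\log n)^3/(\log\log n)^2)$, with query time $\Oh(m+(\log n/\log\log n)^3)$, that can be built in $\Ohtilde(n)$ time and space. Their proof decomposes the suffix tree into heavy paths, builds a labeled prefix tree for every light node, and extracts three types of points, two of them five-dimensional. A query distinguishes light from heavy loci. The stated bounds then require the dimension reduction of Munro et al.~\cite{MNT15} and the range counting structure of J\'aJ\'a et al.~\cite{JMS04}.

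\subparagraph{Contributions and Paper Organization.} We prove this theorem by a shorter route.

{\bf 1.} We obtain an index of size $\Oh(n\log^2 n)$ with query time $\Oh(m+\log^2 n)$, built in $\Oh(n\log^3 n)$ time and space (Theorem~\ref{thm:main}). Each of these bounds is within the corresponding bound above. The index is read off the suffix array and the LCP array by two nested loops. Its correctness is one telescoping sum. Its size follows from a halving argument of K\"arkk\"ainen, Manzini, and Puglisi~\cite{KMP09}, which we prove in full. The only tools we cite are the suffix and LCP arrays and planar range counting. See Sections~\ref{sec:fragments} and~\ref{sec:index}.

{\bf 2.} The same ideas recover the other theorems of~\cite{LGTPL25}, on an LZ77-based index and on the mining problem. See Sections~\ref{sec:lz} and~\ref{sec:cpm}; the main proof does not depend on them.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conclusion} concludes.

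\section{Preliminaries}\label{sec:prelim}

We use the word RAM with $\Theta(\log n)$-bit words, measure space in words, and take logarithms to base $2$. We write $\ind{A}$ for $1$ if $A$ holds and $0$ otherwise.

\subparagraph{Strings.} The text $T[1\dd n]$, with $n\ge 2$, is over an integer alphabet of size $n^{\Oh(1)}$. The interval $[a,b)$ consists of the positions $a,\dots,b-1$, and is empty if $b\le a$. It is an \emph{occurrence} of $X$ if $T[a\dd b-1]=X$. Patterns are nonempty.\footnote{For the empty pattern, the answer is $1$ if $l+r=0$. Otherwise, replace $(l,r)$ by $(0,l+r)$; our proof only uses $m+r\ge 1$.}

\subparagraph{Suffix Arrays.} Let $S_j=T[j\dd n]$, with $S_{n+1}$ empty, and let $\lcp$ denote the length of the longest common prefix. The suffix array $\SA$ lists $1,\dots,n$ in the lexicographic order of $S_1,\dots,S_n$, and $\ISA$ is its inverse. For $j\in[1,n]$, let $S_{\Phi(j)}$ be the suffix immediately before $S_j$ in this order, with $\Phi(\SA[1])=n+1$. The map $\Phi$ is injective. Let $h(j)=\lcp(S_j,S_{\Phi(j)})$; the LCP array is $\LCP[x]=h(\SA[x])$. Suffixes with a common prefix are consecutive in lexicographic order, so
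\begin{equation}\label{eq:max}
h(j)=\max\{\lcp(S_j,S_{j'}) : S_{j'}<S_j\}.
\end{equation}
These arrays can be computed in $\Oh(n)$ time~\cite{KS03,KLAAP01}. With $\Oh(n)$ further space and preprocessing time, the interval of ranks of the suffixes that begin with $P$ can be found in $\Oh(m+\log n)$ time~\cite{MM93}.

\subparagraph{Orthogonal Range Counting.} Chazelle~\cite{Cha88} showed that $N$ points in the plane can be stored in $\Oh(N)$ space, after $\Oh(N\log N)$ preprocessing time, so that the points in an axis-parallel rectangle can be counted in $\Oh(\log N)$ time. Repeated points are allowed, since coordinates can be replaced by ranks.

We add a third coordinate in the usual way. Given $N=n^{\Oh(1)}$ points in $[1,n]\times[0,n]^2$, build a balanced binary tree on the values $[1,n]$ of the first coordinate. At each node, store the planar structure for the other two coordinates of the points below it. Each point is stored $\Oh(\log n)$ times, and each interval of $[1,n]$ splits into $\Oh(\log n)$ nodes. We can thus count the points in a box in $\Oh(\log^2 n)$ time, using $\Oh(n+N\log n)$ space and $\Oh(n+N\log^2 n)$ preprocessing time.

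\section{Index for the \CPC{} Problem}\label{sec:cpc}

\subparagraph{High-Level Idea.} We count each string $LPR$ at one canonical occurrence. To recognize canonical occurrences, we give signs to some fragments of $T$, so that the signs of the fragments containing an occurrence add up to $1$ if it is canonical and to $0$ otherwise. Duplicates then cancel, and it remains to count the occurrences of $P$ inside fragments with enough room on both sides. The fragments have total length $\Oh(n\log n)$, so we can afford one point for each of their positions.

\subsection{Signed Fragments}\label{sec:fragments}

Put $e(j)=j+h(j)\le n+1$ for $j\in[1,n]$, and $e(0)=1$. Call a nonempty interval $[a,b)$ \emph{canonical} if $1\le a<b\le n+1$ and $b>e(a)$.

\begin{lemma}\label{lem:canonical}
Every nonempty substring $X$ of $T$ has exactly one canonical occurrence.
\end{lemma}
\begin{proof}
Let $[a,b)$ be an occurrence of $X$. By~\eqref{eq:max}, we have $b\le e(a)$ if and only if a suffix smaller than $S_a$ begins with $X$. So $[a,b)$ is canonical exactly when $S_a$ is the smallest suffix that begins with $X$.
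\end{proof}

Let $J=\{j\in[1,n] : e(j)\ne e(j-1)\}$. We define two lists of intervals, called the positive and the negative \emph{fragments}:
\begin{align*}
\cF^+ &: \quad [1,n+1),\ \text{ and } [j,e(j-1)) \text{ for each } j\in J;\\
\cF^- &: \quad [j,e(j)) \text{ for each } j\in J.
\end{align*}

\begin{lemma}\label{lem:telescope}
For all integers $a<b$, the number of positive fragments containing $[a,b)$ minus the number of negative fragments containing it is $1$ if $[a,b)$ is canonical, and $0$ otherwise.
\end{lemma}
\begin{proof}
All fragments lie in $[1,n+1)$, so we may assume $1\le a<b\le n+1$. The difference is then
\[
1-\sum_{j\in J,\ j\le a}\bigl(\ind{b\le e(j)}-\ind{b\le e(j-1)}\bigr).
\]
The summand is zero for $j\notin J$, so we may sum over all $j\in[1,a]$. The sum telescopes, and since $b>1=e(0)$, the difference equals $1-\ind{b\le e(a)}$.
\end{proof}

It remains to bound the lengths of the fragments. The next lemma and its proof are essentially the bound on the sum of \emph{irreducible} LCP values from~\cite{KMP09}; the monotonicity of $e$ goes back to Kasai et al.~\cite{KLAAP01}.

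\begin{lemma}\label{lem:size}
The function $e$ is nondecreasing, and $\sum_{j\in J}h(j)\le 2n\log n$.
\end{lemma}
\begin{proof}
If $j=1$ or $h(j-1)=0$, then $e(j-1)\le j\le e(j)$. Otherwise, delete the common first letter of $S_{j-1}$ and its predecessor. By~\eqref{eq:max}, $h(j)\ge h(j-1)-1$, so again $e(j-1)\le e(j)$.

Let $T[0]$ be a new letter. If $T[j-1]=T[\Phi(j)-1]$, prepend this letter to $S_j$ and its predecessor. By~\eqref{eq:max}, $h(j-1)\ge h(j)+1$, so $e(j-1)\ge e(j)$ and $j\notin J$. Hence $T[j-1]\neq T[\Phi(j)-1]$ for every $j\in J$.

Let $\occ(X)$ be the number of occurrences of $X$ in $T[0\dd n]$. Call a pair $(p,i)$, with $1\le p\le i\le n$, \emph{halving} if $\occ(T[p-1\dd i])\le \occ(T[p\dd i])/2$. For fixed $i$, the value $\occ(T[p\dd i])$ stays in $[1,n]$ and never grows as $p$ decreases from $i$ to $0$. So there are at most $n\log n$ halving pairs in all.

Now take $j\in J$ and $0\le d<h(j)$. The string $X=T[j\dd j+d]$ occurs at $j$ and at $\Phi(j)$, preceded by different letters $c$ and $c'$. As $\occ(cX)+\occ(c'X)\le\occ(X)$, one of the pairs $(j,j+d)$ and $(\Phi(j),\Phi(j)+d)$ is halving, and we charge $(j,d)$ to it. A pair $(p,i)$ is charged at most twice, because $d=i-p$ and either $j=p$ or $\Phi(j)=p$.
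\end{proof}

\subsection{The \CPC{} Index}\label{sec:index}

\subparagraph{Construction.} For every positive fragment $[s,t)$ and every $i\in[s,t)$, add the point
\[
(\ISA[i],\ i-s,\ t-i)
\]
to a multiset $\cP^+$. Build $\cP^-$ from the negative fragments in the same way. The index consists of $T$, its suffix array with the search structure, and a range counting structure for each multiset.

\subparagraph{Querying.} Given $(P,l,r)$, find the interval $[\alpha,\beta]$ of ranks of the suffixes that begin with $P$. If it is empty, return $0$. Otherwise, return
\begin{equation}\label{eq:query}
|\cP^+\cap Q|-|\cP^-\cap Q|,\qquad\text{where } Q=[\alpha,\beta]\times[l,\infty)\times[m+r,\infty).
\end{equation}

\begin{example}[cont'd from Example~\ref{ex:intro}]
The values of $e$ are as follows.
\[
\begin{array}{c|*{15}{c}}
j&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
T[j]&\mathtt{C}&\mathtt{T}&\mathtt{A}&\mathtt{A}&\mathtt{G}&\mathtt{A}&\mathtt{A}&\mathtt{G}&\mathtt{A}&\mathtt{A}&\mathtt{T}&\mathtt{G}&\mathtt{A}&\mathtt{A}&\mathtt{C}\\
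e(j)&2&2&5&5&8&11&11&11&11&11&12&12&13&15&15
\end{array}
\]
The nonempty positive fragments are $[1,16)$ and $[6,8)$. For the query $(\mathtt{A},1,0)$, they contribute $8$ and $1$ points to $Q$. The negative fragments $[3,5)$, $[5,8)$, and $[6,11)$ contribute $1$, $2$, and $3$ points, and the others contribute none. The answer is $9-6=3$.
\end{example}

\begin{theorem}[\CPC{} Index]\label{thm:main}
Every text of length $n$ has an index of size $\Oh(n\log^2 n)$ that answers every \CPC{} query in $\Oh(m+\log^2 n)$ time. The index can be built deterministically in $\Oh(n\log^3 n)$ time and space.
\end{theorem}
\begin{proof}
Call $W_i=[i-l,i+m+r)$ the \emph{window} of position $i$. Since $i\in W_i$, every fragment $[s,t)$ that contains $W_i$ has a point for $i$. The point of $[s,t)$ for $i$ lies in $Q$ if and only if $P$ occurs at $i$ and $W_i\subseteq[s,t)$. Summing Lemma~\ref{lem:telescope} over the windows of all occurrences of $P$ therefore shows that~\eqref{eq:query} counts the occurrences of $P$ whose window is canonical. These windows are precisely the canonical occurrences of the strings $LPR$ with $(L,R)\in\cC_T(P,l,r)$. By Lemma~\ref{lem:canonical}, there are $|\cC_T(P,l,r)|$ of them.

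By Lemma~\ref{lem:size}, we have $[j,e(j-1))\subseteq[j,e(j))$, and the number of points is
\[
N\le n+2\sum_{j\in J}h(j)\le n+4n\log n.
\]
They are listed in $\Oh(N)$ time from $\ISA$ and $h$. The range counting structures of Section~\ref{sec:prelim} take $\Oh(n\log^2 n)$ space and are built in $\Oh(n\log^3 n)$ time, which also bounds the working space. A query is one suffix array search and two range counts.
\end{proof}

Since $\log^2 n=o((\log n/\log\log n)^3)$, Theorem~\ref{thm:main} implies~\cite[Theorem~3]{LGTPL25}.

\begin{remark}\label{rem:ends}
The index in~\cite[Section~4]{LGTPL25} also counts contexts that are cut short by an end of $T$. For instance, it answers $3$ to $(\mathtt{a},1,2)$ on $\mathtt{banana\$}$, whereas $|\cC_T(\mathtt{a},1,2)|=2$. To obtain this convention, index $\#^nT\#^n$ for a new letter $\#$, and cap $l$ and $r$ at $n$. Each shortened context then corresponds to exactly one padded context, and the bounds are unchanged.
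\end{remark}

\subsection{An LZ77-Based Version of the Index}\label{sec:lz}

Suppose that all queries satisfy $l+m+r\le B$. The LZ77 factorization splits $T$ into $z$ phrases, each of which is a single letter or has an earlier occurrence; it can be computed in $\Oh(n)$ time~\cite{CI08}. Put $k=\min(Bz,n)$.

\subparagraph{Modified String.} As in~\cite{LGTPL25}, keep the positions at distance less than $B$ from a phrase start, and call the maximal runs of kept positions \emph{pieces}. The leftmost occurrence of a nonempty substring contains a phrase start~\cite{KU96}, since otherwise it would lie in a phrase that has an earlier copy. Hence $T$ and its pieces have the same substrings of length at most $B$. Let $T'$ be the concatenation of the pieces, each followed by its own new separator letter. Then $|T'|=\Oh(k)$.

\subparagraph{Construction.} Build the index of Section~\ref{sec:index} for $T'$, but replace the positive fragment $[1,|T'|+1)$ by the intervals of the pieces. This gives the following strengthening of~\cite[Theorem~4]{LGTPL25}.

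\begin{theorem}[LZ77-Based \CPC{} Index]\label{thm:lz}
For every text of length $n$ and every $B\in[1,n]$, there is an index of size $\Oh(k\log^2 k)$ that answers every \CPC{} query with $l+m+r\le B$ in $\Oh(m+\log^2 k)$ time. It can be built in $\Oh(n+k\log^3 k)$ time and space.
\end{theorem}
\begin{proof}
A window inside a piece has the same signed count as before the replacement. Any other window leaves $T'$ or contains a separator. It then lies in no fragment, because the string at $[j,e(j))$ occurs at least twice in $T'$, while each separator occurs once. So~\eqref{eq:query} counts the distinct strings $LPR$ that occur in pieces, and these are the ones that occur in $T$. The bounds are those of Theorem~\ref{thm:main} for $T'$, plus $\Oh(n)$ time to form $T'$ and $\Oh(k\log k)$ time to sort its letters.
\end{proof}

The padding of Remark~\ref{rem:ends} adds $\Oh(1)$ phrases, so it applies here as well.

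\section{Algorithm for the \CPM{} Problem}\label{sec:cpm}

In \emph{Contextual Pattern Mining} (\CPM)~\cite{LGTPL25}, we are given $T$ and $(\tau,m,l,r)$, and we must output every context $\cC_T(P,l,r)$ with $|P|=m$ and size at least $\tau$. We represent a pair $(L,R)$ by a starting position of $LPR$. Lemma~\ref{lem:canonical} gives a direct algorithm that does not use the reversed text.

Scan $\SA$ and $\LCP$, opening a new group whenever $\LCP[x]<m$, and let $g(i)$ be the group of $S_i$. For $i\le n-m+1$, the value $g(i)$ identifies $T[i\dd i+m-1]$. Sort the triples $(i,g(i),e(i))$ by $i$. Scan them with two pointers $l$ apart, and emit $(g(a+l),a)$ whenever $e(a)<a+l+m+r\le n+1$. By Lemma~\ref{lem:canonical}, this emits each pair of each context once. Finally, sort by group and output the groups with at least $\tau$ entries.

The algorithm makes a constant number of scans and integer sorts. In external memory, $\SA$ and $\LCP$ can be built with $\Oh(\mathsf{sort}(n))$ I/Os~\cite{KS03,BFO16}, where $\mathsf{sort}(n)$ is the cost of sorting $n$ items. We thus recover~\cite[Theorems~1 and~2]{LGTPL25}.

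\begin{theorem}
\CPM{} takes $\Oh(n)$ time and space in internal memory, and $\Oh(\mathsf{sort}(n))$ I/Os in external memory.
\end{theorem}

\section{Related Work}\label{sec:related}

The closest work is that of Li et al.~\cite{LGTPL25}. The problem, the plan of reducing it to orthogonal range counting, and the restriction to the neighborhoods of phrase starts come from there. We know of no other proof of their main theorem. Their heavy paths and our Lemma~\ref{lem:size} rest on the same halving principle, but here halving appears only in the analysis and never in the data structure.

Contexts can be reported in compressed space~\cite{Nav20,ACGT23,NO26}, in time that grows with the size of the context. The ZigZag trie~\cite{LGTSLP26} supports several contextual queries; its counting index returns the sum of $|\cC_T(P,q,q)|$ over all $q\ge1$. The counting frameworks of Bals et al.~\cite{BCLPV26} and of Pissis and Thankachan~\cite{PT26} store answers that depend on the pattern alone, whereas a \CPC{} query has two more parameters.

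Lemma~\ref{lem:canonical} is the folklore observation behind counting distinct substrings with the LCP array, and Kempa~\cite{Kem19} evaluates that count from the irreducible LCP values alone. Counting distinct items by subtracting duplicates among lexicographic neighbors goes back to Hui~\cite{Hui92}. Lemma~\ref{lem:size} is due to K\"arkk\"ainen et al.~\cite{KMP09}, and Belazzougui et al.~\cite{BKPR21} have used it, as we do, to pay for the size of a data structure. What we add is the signed form in Lemma~\ref{lem:telescope} and the resulting reduction~\eqref{eq:query} of \CPC{} to three-dimensional range counting.

\section{Conclusion}\label{sec:conclusion}

The size of a context is the difference of two box counts over $\Oh(n\log n)$ three-dimensional points read off the suffix and LCP arrays. This gives a short proof of the \CPC{} theorem of Li et al., with smaller space and query bounds. We have not implemented the index, so its practical performance remains to be evaluated.

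\begin{thebibliography}{99}
\small

\bibitem{ACGT23} P.~Abedin, O.~A. Chubet, D.~Gibney, and S.~V. Thankachan. Contextual pattern matching in less space. In \emph{DCC}, pages 160--167, 2023.

\bibitem{BCLPV26} B.~Bals, P.~Charalampopoulos, O.~Lachish, S.~P. Pissis, and H.~Verbeek. Text indexing: From reporting to counting. In \emph{ESA}, 2026. arXiv:2607.24043.

\bibitem{BKPR21} D.~Belazzougui, D.~Kosolobov, S.~J. Puglisi, and R.~Raman. Weighted ancestors in suffix trees revisited. In \emph{CPM}, 2021. arXiv:2103.00462.

\bibitem{BFO16} T.~Bingmann, J.~Fischer, and V.~Osipov. Inducing suffix and LCP arrays in external memory. \emph{ACM J. Exp. Algorithmics}, 21(1):2.3:1--2.3:27, 2016.

\bibitem{Cha88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3):427--462, 1988.

\bibitem{CI08} M.~Crochemore and L.~Ilie. Computing longest previous factor in linear time and applications. \emph{Inf. Process. Lett.}, 106(2):75--80, 2008.

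\bibitem{Hui92} L.~C.~K. Hui. Color set size problem with applications to string matching. In \emph{CPM}, pages 230--243, 1992.

\bibitem{JMS04} J.~J\'aJ\'a, C.~W. Mortensen, and Q.~Shi. Space-efficient and fast algorithms for multidimensional dominance reporting and counting. In \emph{ISAAC}, pages 558--568, 2004.

\bibitem{KMP09} J.~K\"arkk\"ainen, G.~Manzini, and S.~J. Puglisi. Permuted longest-common-prefix array. In \emph{CPM}, pages 181--192, 2009.

\bibitem{KS03} J.~K\"arkk\"ainen and P.~Sanders. Simple linear work suffix array construction. In \emph{ICALP}, pages 943--955, 2003.

\bibitem{KU96} J.~K\"arkk\"ainen and E.~Ukkonen. Lempel-Ziv parsing and sublinear-size index structures for string matching. In \emph{WSP}, pages 141--155, 1996.

\bibitem{KLAAP01} T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa, and K.~Park. Linear-time longest-common-prefix computation in suffix arrays and its applications. In \emph{CPM}, pages 181--192, 2001.

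\bibitem{Kem19} D.~Kempa. Optimal construction of compressed indexes for highly repetitive texts. In \emph{SODA}, 2019. arXiv:1712.04886.

\bibitem{LGTPL25} L.~Li, D.~Gibney, S.~V. Thankachan, S.~P. Pissis, and G.~Loukides. Contextual pattern mining and counting. arXiv:2506.17613, 2025.

\bibitem{LGTSLP26} L.~Li, D.~Gibney, S.~V. Thankachan, R.~Shah, G.~Loukides, and S.~P. Pissis. ZigZag trie: A novel index for contextual queries. arXiv:2609.19914, 2026.

\bibitem{MM93} U.~Manber and E.~W. Myers. Suffix arrays: A new method for on-line string searches. \emph{SIAM J. Comput.}, 22(5):935--948, 1993.

\bibitem{MNT15} J.~I. Munro, Y.~Nekrich, and S.~V. Thankachan. Range counting with distinct constraints. In \emph{CCCG}, 2015.

\bibitem{Nav20} G.~Navarro. Contextual pattern matching. In \emph{SPIRE}, pages 3--10, 2020.

\bibitem{NO26} G.~Navarro and F.~Olivares. Optimal-time contextual pattern matching in compressed space. arXiv:2606.31030, 2026.

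\bibitem{PT26} S.~P. Pissis and S.~V. Thankachan. Space-efficient text indexing for advanced counting queries. arXiv:2611.27432, 2026.

\end{thebibliography}

\end{document}
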